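\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\newcommand{\KE}{\mathfrak{E}}
\newcommand{\KH}{\mathfrak{H}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\KM}{\mathfrak{M}}
\newcommand{\BC}{\mathbb{C}}

\begin{document}
\title{Property $(T)$ for group $C^*$-algebras and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group. Bekka and Ng proved that Property $(T)$
for $G$ is equivalent to Property $(T)$ for $C^*(G)$ and, when $G$ is an
IN-group, to strong Property $(T)$ for $C^*_r(G)$. We give one short proof of
both theorems, including their versions for pairs. It rests on the Leibniz
rule for a derivation attached to an almost invariant vector. As a
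by-product, the word ``strong'' can be dropped from the characterization of
IN-groups with Property $(T)$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{S0}

A locally compact group $G$ has Kazhdan's Property $(T)$ if each of its
unitary representations with almost invariant vectors has a non-zero
invariant vector (see \cite{Kaz} and \cite{BHV}). Connes and Jones
\cite{CJ} expressed this condition in terms of bimodules over von Neumann
algebras. Bekka \cite{B} did the same for unital $C^*$-algebras, and showed
that Property $(T)$ of a countable discrete group can be read off from its
full or its reduced $C^*$-algebra. A strong version of Bekka's property was
introduced by Leung and Ng \cite{LN}.

The $C^*$-algebras of a non-discrete group have no unit. Ng \cite{Ng}
extended both properties to non-unital algebras, by testing almost central
vectors on strictly compact sets of multipliers (see Section~\ref{S1}), and
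proved that Property $(T)$ passes from a group to its $C^*$-algebras. The
opposite direction was settled by Bekka and Ng \cite{BN}. The purpose of this
note is to give a simpler proof of their two characterizations. The first one
is \cite[Theorem 1]{BN}.

\begin{thm}[Bekka--Ng]
\label{thm:full}
Let $H$ be a closed subgroup of a locally compact group $G$.

\noindent
(a) Property $(T)$ for $(G,H)$ is equivalent to Property $(T)$ for
$(C^*(G),C^*(H))$.

\noindent
(b) Property $(T)$ for $G$, Property $(T)$ for $C^*(G)$ and strong Property
$(T)$ for $C^*(G)$ are equivalent.
\end{thm}

The analogous statement for $C^*_r(G)$ fails for $G=SL_2(\mathbf{R})$, as
shown in \cite{BN}. The second characterization, \cite[Theorem 6]{BN},
concerns \emph{IN-groups}, that is, locally compact groups in which the
identity has a conjugation invariant compact neighborhood.

\begin{thm}[Bekka--Ng]
\label{thm:red}
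Let $H$ be a closed subgroup of an IN-group $G$.

\noindent
(a) Strong Property $(T)$ for $(C^*_r(G),C^*_r(H))$ implies Property $(T)$
for $(G,H)$.

\noindent
(b) The converse holds when $G$ is $\sigma$-compact.

\noindent
(c) Property $(T)$ for $G$ is equivalent to strong Property $(T)$ for
$C^*_r(G)$.
\end{thm}

In both theorems, the problem is to pass from compact subsets of $G$ to
arbitrary strictly compact sets $L$ of multipliers. The only proofs known to
us are those of \cite{BN}, where this is done twice, each time by modifying
the given almost invariant vectors. For $C^*(G)$, the vectors are multiplied
by an element of the algebra and renormalized, and a four-term estimate gives
an isolation property of characters. For $C^*_r(G)$, one estimates a double
integral and convolves with a central element of $L^1(G)$. Invariant vectors
are then recovered by truncating and integrating vector-valued functions.

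We show that the vectors need no modification. Let $(\xi_i)$ be almost
invariant for a representation $u$, let $\chi$ be the trivial representation,
and put $D_i(x)=u(x)\xi_i-\chi(x)\xi_i$ for multipliers $x$ of $C^*(G)$. If
$a\in C^*(G)$ satisfies $\chi(a)=1$, then
$$D_i(x)=D_i(xa)-u(x)D_i(a).$$
The right-hand side tends to $0$ uniformly for $x\in L$, because $La$ is a
norm-compact subset of $C^*(G)$ and $L$ is bounded. This is the whole of the
hard direction of Theorem~\ref{thm:full}. The identity is the Leibniz rule,
and with operator-valued $D_i$ it applies equally to $C^*_r(G)$. Both
theorems thus follow from a single statement, Proposition~\ref{prop:key}.

The two facts about $L$ just used also underlie the proofs in \cite{BN}, and
the use of the characteristic function of an invariant neighborhood is taken
from there. The tensor product bimodule goes back to \cite{CJ} and \cite{B}.
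The implications from groups to algebras are due to Ng
\cite[Proposition 4.1]{Ng}. They are quoted in \cite{BN}; we include their
standard proofs, so that no result of \cite{BN} or \cite{Ng} is assumed.

It was left open in \cite[Remark 13(i)]{BN} whether Property $(T)$ can
replace its strong version in Theorem~\ref{thm:red}. Combined with the
weak mixing argument used in \cite{B} for discrete groups, our proof shows
that it can in Items (b) and (c).

\begin{cor}
\label{cor:weak}
Let $H$ be a closed subgroup of an IN-group $G$, and assume that $G$ is
$\sigma$-compact or that $H=G$. If $(C^*_r(G),C^*_r(H))$ has Property $(T)$,
then so does $(G,H)$.
\end{cor}

Section~\ref{S1} contains the definitions and Section~\ref{S2} the key
proposition. In Section~\ref{S3}, we reprove a known fact about groups which
is needed for Ng's implications. The results are deduced in
Section~\ref{S4}.

\section{Property $(T)$ for pairs of groups and of $C^*$-algebras}
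\label{S1}

Throughout, $G$ is a locally compact group and $H$ is a closed subgroup. A
net $(\xi_i)$ of unit vectors in a unitary representation $(u,\KH)$ of $G$ is
\emph{almost invariant} if $\|u(s)\xi_i-\xi_i\|\to 0$ uniformly on compact
subsets of $G$. The pair $(G,H)$ has \emph{Property $(T)$} if the existence
of such a net forces the space $\KH^H$ of $H$-invariant vectors to be
non-zero.

By a \emph{bimodule} over a $C^*$-algebra $A$ we mean a Hilbert space $\KM$
with a non-degenerate $^*$-representation and a non-degenerate
$^*$-anti-representation of $A$ which commute. Both actions extend to the
multiplier algebra $M(A)$. The \emph{strict topology} of $M(A)$ is given by
the seminorms $x\mapsto\|xa\|+\|ax\|$, for $a\in A$. A net $(\xi_i)$ of unit
vectors in $\KM$ is \emph{almost-$\KK_A$-central} if
$$\sup_{x\in L}\|x\cdot\xi_i-\xi_i\cdot x\|\to 0
\qquad\text{for every strictly compact } L\subseteq M(A).$$
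For a non-degenerate $C^*$-subalgebra $B$ of $M(A)$, let $P^B$ be the
orthogonal projection onto
$$\KM^B=\{\xi\in\KM : b\cdot\xi=\xi\cdot b\text{ for all }b\in B\}.$$
Following \cite{Ng}, the pair $(A,B)$ has \emph{Property $(T)$} if
$\KM^B\neq\{0\}$ whenever $\KM$ contains an almost-$\KK_A$-central net
$(\xi_i)$. It has \emph{strong Property $(T)$} if every such net satisfies
$\|\xi_i-P^B\xi_i\|\to0$. The second property clearly implies the first. The
properties for $G$ and for $A$ are those of $(G,G)$ and $(A,A)$.

From now on, $A$ is $C^*(G)$ or $C^*_r(G)$, and $s\mapsto\delta_s$ is the
canonical strictly continuous homomorphism from $G$ to the unitary group of
$M(A)$. We let $B$ be the norm closure of the set of multipliers
$\int_H f(s)\delta_s\,ds$ with $f\in C_c(H)$. This is the canonical image of
$C^*(H)$, respectively of $C^*_r(H)$, so $(A,B)$ is the pair appearing in the
theorems.

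Every $A$-bimodule $\KM$ carries a unitary representation of $G$, given by
$$c_\KM(s)\xi=\delta_s\cdot\xi\cdot\delta_{s^{-1}}.$$

\begin{lem}
\label{lem:dict}
Let $\KM$ be an $A$-bimodule, on which $G$ acts by $c_\KM$.

\noindent
(a) We have $\KM^B=\KM^H$.

\noindent
(b) Every almost-$\KK_A$-central net in $\KM$ is almost invariant.
\end{lem}
\begin{proof}
Note that $\|c_\KM(s)\xi-\xi\|=\|\delta_s\cdot\xi-\xi\cdot\delta_s\|$.
Item (a) holds because the continuous map
$s\mapsto\delta_s\cdot\xi-\xi\cdot\delta_s$ vanishes on $H$ exactly when its
integral against every $f\in C_c(H)$ is zero. Item (b) holds because $\delta$
maps compact sets to strictly compact sets.
\end{proof}

\section{Almost central vectors associated to a unitary representation}
\label{S2}

We fix an $A$-bimodule $\KE$ and a unit vector $v\in\KE$ as follows.
\begin{itemize}
\item If $A=C^*(G)$, take $\KE=\BC$, with $G$ acting trivially on both sides,
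and $v=1$.
\item If $A=C^*_r(G)$, assume that the identity has a compact neighborhood
$V$ with $sV=Vs$ for all $s\in G$. Then $G$ is unimodular. Take the standard
bimodule $\KE=L^2(G)$, in which
$(\delta_s\cdot w\cdot\delta_t)(r)=w(s^{-1}rt^{-1})$, and let $v$ be the
normalized characteristic function of $V$.
\end{itemize}
In both cases $c_\KE$ fixes $v$, so $v\in\KE^A$ by Lemma~\ref{lem:dict}(a).
Letting $a$ run through an approximate identity of $A$ in the equality
$xa\cdot v=v\cdot xa$, we obtain
\begin{equation}
\label{eq:central}
x\cdot v=v\cdot x\qquad\text{for all } x\in M(A).
\end{equation}

Given a unitary representation $(u,\KH)$ of $G$, the formula
$$\delta_s\cdot(\xi\otimes w)\cdot\delta_t
=u(s)\xi\otimes(\delta_s\cdot w\cdot\delta_t)$$
makes $\KH\otimes\KE$ an $A$-bimodule. Indeed, the right action is a multiple
of the one on $\KE$, and the left action integrates to $C^*(G)$. In the
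reduced case, the left action factors through $C^*_r(G)$ by Fell's absorption
principle: if $\lambda$ is the left regular representation, the unitary
$(U\eta)(r)=u(r)\eta(r)$ of $L^2(G;\KH)$ carries $1\otimes\lambda$ to
$u\otimes\lambda$. Observe that $c_{\KH\otimes\KE}=u\otimes c_\KE$.

\begin{prop}
\label{prop:key}
If $(\xi_i)$ is an almost invariant net in $\KH$, then $(\xi_i\otimes v)$ is
an almost-$\KK_A$-central net in $\KH\otimes\KE$.
\end{prop}
\begin{proof}
For $x\in M(A)$, define an operator $D_i(x)\colon\KE\to\KH\otimes\KE$ by
$$D_i(x)w=x\cdot(\xi_i\otimes w)-\xi_i\otimes(x\cdot w).$$
The maps $D_i$ are linear, have norm at most $2$, and satisfy the Leibniz
rule
\begin{equation}
\label{eq:leibniz}
D_i(xa)w=D_i(x)(a\cdot w)+x\cdot D_i(a)w.
\end{equation}
Since $D_i(\delta_s)w=(u(s)\xi_i-\xi_i)\otimes(\delta_s\cdot w)$, we have
$$\|D_i(f)\|\leq\int_G|f(s)|\,\|u(s)\xi_i-\xi_i\|\,ds\to0
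\qquad\text{for all } f\in C_c(G).$$
As $C_c(G)$ is dense in $A$ and the $D_i$ are uniformly bounded, $D_i\to0$
uniformly on norm-compact subsets of $A$.

Let $L\subseteq M(A)$ be strictly compact. For each $a\in A$, the set $La$ is
norm-compact. In particular, $C=\sup_{x\in L}\|x\|$ is finite, by the
Banach--Steinhaus theorem. For $a\in A$ and $w\in\KE$,
Relation~\eqref{eq:leibniz} gives
$$\sup_{x\in L}\|D_i(x)(a\cdot w)\|
\leq\Big(\sup_{y\in La}\|D_i(y)\|+C\|D_i(a)\|\Big)\|w\|\to0.$$
The vectors $a\cdot w$ are dense in $\KE$ and $\|D_i(x)\|\leq 2C$ on $L$, so
$\sup_{x\in L}\|D_i(x)v\|\to0$. This is the claim, since
$D_i(x)v=x\cdot(\xi_i\otimes v)-(\xi_i\otimes v)\cdot x$ by
\eqref{eq:central}.
\end{proof}

\section{On the distance from almost invariant to invariant vectors}
\label{S3}

The following lemma is known. Item (b) plays no role in
Theorem~\ref{thm:full}. Its proof is the Delorme--Guichardet argument, in the
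form found in \cite{AW}, \cite{Jol}, \cite[Section 2]{B} and
\cite[Section 2.2]{Cor}.

\begin{lem}
\label{lem:dist}
Assume that a unitary representation $(u,\KH)$ of $G$ has an almost invariant
net $(\xi_i)$ whose distance to $\KH^H$ does not tend to $0$.

\noindent
(a) If $H=G$, then $G$ does not have Property $(T)$.

\noindent
(b) If $G$ is $\sigma$-compact, there are a unitary representation $\pi$ of
$G$ with an almost invariant net and a sequence $(h_n)$ in $H$ such that
$\pi(h_n)\to0$ weakly. In particular, $(G,H)$ does not have Property $(T)$.
\end{lem}
\begin{proof}
After passing to a subnet, all the distances exceed some $\epsilon>0$.

\noindent
(a) The normalized projections of the $\xi_i$ to $(\KH^G)^\perp$ are almost
invariant, and this subrepresentation has no non-zero invariant vector.

\noindent
(b) The vector of least norm in the closed convex hull of $u(H)\xi_i$ is
$H$-invariant. Hence, $u(H)\xi_i$ is not contained in the closed
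$\epsilon$-ball around $\xi_i$. Let $(Q_n)$ be an increasing sequence of
compact sets whose interiors cover $G$. We can choose terms $\eta_n$ of the
net and elements $h_n\in H$ with
$$\sup_{s\in Q_n}\|u(s)\eta_n-\eta_n\|\leq4^{-n}
\qquad\text{and}\qquad\|u(h_n)\eta_n-\eta_n\|>\epsilon.$$
The sum $b(s)=\bigoplus_n2^n(u(s)\eta_n-\eta_n)$ converges in
$\bigoplus_n\KH$, uniformly on compact sets. The continuous function
$\ell=\|b(\cdot)\|$ satisfies $\ell(t^{-1}s)=\|b(s)-b(t)\|$, so it is
symmetric and subadditive. Moreover, $\ell(h_n)\geq2^n\epsilon$.

By Schoenberg's theorem (see \cite[Appendix C]{BHV}), the kernel
$\exp(-\|\xi-\eta\|^2/k)$ on a Hilbert space is positive definite for each
$k\geq1$. So $\varphi_k=\exp(-\ell^2/k)$ is a positive definite function on
$G$. Let $\pi_k$ be its GNS representation, with cyclic unit vector
$\omega_k$, and set $\pi=\bigoplus_k\pi_k$. The sequence $(\omega_k)$ is
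almost invariant, since $\varphi_k\to1$ uniformly on compact sets. For fixed
$k$ and $s,t\in G$, the inequality
$\ell(t^{-1}h_ns)\geq\ell(h_n)-\ell(s)-\ell(t)$ shows that
$$\langle\pi(h_n)\pi(s)\omega_k,\pi(t)\omega_k\rangle
=\varphi_k(t^{-1}h_ns)\to0.$$
Thus $\pi_k(h_n)\to0$ weakly for each $k$, and so $\pi(h_n)\to0$ weakly.
\end{proof}

\section{Proofs of the results}
\label{S4}

\subsection{Proof of the implications from groups to algebras}
\label{S4-0}
Assume that $(G,H)$ has Property $(T)$, and let $(\xi_i)$ be an
almost-$\KK_A$-central net in an $A$-bimodule $\KM$. By
Lemma~\ref{lem:dict}, the net is almost invariant and
$\KM^B=\KM^H\neq\{0\}$. So $(A,B)$ has Property $(T)$. If $H=G$ or if $G$ is
$\sigma$-compact, then $\|\xi_i-P^B\xi_i\|\to0$ by Lemma~\ref{lem:dist}, and
$(A,B)$ has strong Property $(T)$.

\subsection{Proof of Theorem~\ref{thm:full}}
Let $A=C^*(G)$, and assume that $(A,B)$ has Property $(T)$. Let $(u,\KH)$
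have an almost invariant net. By Proposition~\ref{prop:key}, this net is
almost-$\KK_A$-central in the bimodule $\KH\otimes\BC=\KH$, for which
$c_\KH=u$. Hence $\KH^H=\KH^B\neq\{0\}$, and $(G,H)$ has Property $(T)$.
Together with Subsection~\ref{S4-0}, this proves Items (a) and (b). \qed

\subsection{Proof of Theorem~\ref{thm:red}}
Let $A=C^*_r(G)$, and assume that $(A,B)$ has strong Property $(T)$. Let
$(u,\KH)$ have an almost invariant net $(\xi_i)$. As $c_\KE$ fixes $v$, the
contraction
$$S\colon\KH\otimes\KE\to\KH,\qquad S(\xi\otimes w)=\langle w,v\rangle\xi,$$
intertwines $u\otimes c_\KE$ with $u$. So $SP^B(\xi_i\otimes v)$ lies in
$\KH^H$, by Lemma~\ref{lem:dict}(a). It is eventually non-zero, because
Proposition~\ref{prop:key} and strong Property $(T)$ give
$$\|\xi_i-SP^B(\xi_i\otimes v)\|
\leq\|\xi_i\otimes v-P^B(\xi_i\otimes v)\|\to0.$$
This proves Item (a). The remaining implications in Items (b) and (c) were
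proved in Subsection~\ref{S4-0}. \qed

\subsection{Proof of Corollary~\ref{cor:weak}}
By Proposition~\ref{prop:key} and Lemma~\ref{lem:dict}(a), the representation
$\pi\otimes c_\KE$ has a non-zero $H$-invariant vector whenever $\pi$ has an
almost invariant net.

Suppose that $G$ is $\sigma$-compact and that $(G,H)$ does not have Property
$(T)$. Then Lemma~\ref{lem:dist}(b) applies and provides $\pi$ and $(h_n)$.
Testing on elementary tensors shows that $\pi(h_n)\otimes c_\KE(h_n)\to0$
weakly. This rules out non-zero $H$-invariant vectors, a contradiction.

If $H=G$, we reduce to the previous case by Kazhdan's argument for compact
generation \cite{Kaz}. Let $X$ be the disjoint union of the sets $G/K$, where
$K$ runs over the compactly generated open subgroups. Each compact subset of
$G$ lies in some $K$, so $\ell^2(X)$ has an almost invariant net. Hence
$\ell^2(X)\otimes\KE=\ell^2(X;\KE)$ contains a $G$-invariant vector
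$\zeta\neq0$. The function $\|\zeta(\cdot)\|$ is square summable and constant
on each $G/K$, so some $G/K$ is finite. Therefore $G$ is $\sigma$-compact.
\qed

\begin{remark}
The IN condition served only to provide a $C^*_r(G)$-bimodule $\KE$ with a
central unit vector $v$. The GNS space of any tracial state on $C^*_r(G)$ is
such a bimodule. The space $\KH\otimes\KE$ is then still a
$C^*_r(G)$-bimodule, by Fell's absorption principle and the fact that tensor
products preserve weak containment (see \cite[Appendix F]{BHV}). So
Theorem~\ref{thm:red} and Corollary~\ref{cor:weak} hold, with the same
proofs, whenever $C^*_r(G)$ has a tracial state. By a theorem of Kennedy and
Raum \cite{KR}, this is the case exactly when the amenable radical of $G$ is
open.
\end{remark}

\end{document}
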